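\documentclass{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fr}[1]{\mathfrak{#1}}
\newcommand{\At}{\mathfrak{At}}
\newcommand{\at}{\mathfrak{at}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\du}{\mathrm{d}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\act}{\triangleright}
\newcommand{\hotimes}{\mathbin{\widehat{\otimes}}}
\newcommand{\rD}{\overline{\Delta}}
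\newcommand{\cm}[2]{#1_{(#2)}}
\newcommand{\ca}[2]{#1_{[#2]}}
\newcommand{\tm}[2]{#1^{\langle #2\rangle}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}

\begin{document}

\title[Moduli of calculi on quantum principal bundles]{Linearity and universality for moduli of calculi on quantum principal bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\'Ca\'ci\'c showed that the admissible second-order calculi on a quantum principal bundle are parametrised by a gauge-invariant quadric in an affine space. We determine, for every structure Hopf $\ast$-algebra and every bicovariant calculus, when `quadric' can be improved to `affine subspace'. This is possible for all bundles if and only if the ideal of the calculus lies in one explicit ideal of the Hopf algebra. Otherwise, a universality theorem holds: arbitrary affine schemes occur, up to a linear factor and an extension of scalars. For a compact Lie group, the ideal in question is that of the unipotent variety, and neither correction is needed. In particular, every non-empty real affine algebraic set is the moduli space of some bundle with structure group $\SU(2)$ and its de Rham calculus. Every finite-dimensional calculus on a Drinfeld--Jimbo quantum group also falls in the universal case.
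\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and summary of results}

On a quantum principal bundle in the sense of Brzezi\'nski--Majid~\cite{BrM}, the differential calculus on the total space is part of the data. \'Ca\'ci\'c~\cite{C1} showed that gauge theory on such a bundle requires this calculus to vary. Fix a Hopf $\ast$-algebra $H$ with a bicovariant calculus, and let a \emph{bundle} be a principal $H$-comodule $\ast$-algebra with a horizontal calculus. His main theorems~\cite[Theorems 1.1, 1.2]{C1} construct gauge-equivariant moduli spaces $\fr M^1$ and $\fr M^2$ of admissible total calculi of first and second order. The space $\fr M^1$ is affine. When the calculus on $H$ is prolonged following Woronowicz~\cite{Wo}, the space $\fr M^2$ is a quadric subset of an affine space.

These theorems leave the shape of $\fr M^2$ open. It is remarked in~\cite[\S3.3]{C1} that the quadric should not be expected to be affine, although it is affine in the example over noncommutative tori solved there. The sequel~\cite{C2} treats the structure group $\mathrm U(1)$. In earlier work, \DJ{}ur\dj{}evi\'c~\cite{Dj1} enlarges the calculus on $H$ until all gauge potentials give the same total calculus, so that the moduli space is a point. His general theory~\cite{Dj2}, recently revisited in~\cite{DLW}, starts from one given total calculus.

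Our aim is to find the sharp form of \'Ca\'ci\'c's theorem for each $H$ and each calculus. Write the space of invariant $1$-forms as $H^+/I$, where $H^+=\ker\epsilon$. Let $\sigma(h\otimes k)=\cm h1S(\cm h3)k\otimes\cm h2$ be the braiding of the universal calculus, and set
\[
 K\coloneqq\{h\in H^+\mid \Delta(h)-h\otimes1-1\otimes h\in(1+\sigma)(H^+\otimes H^+)\}.
\]
This is a left ideal. It contains the left ideal $J$ generated by the elements of $H^+$ that are coinvariant for the adjoint coaction.

In Section~\ref{sec2}, we express both moduli spaces in terms of the centraliser of the base. In Section~\ref{sec3}, we construct bundles with prescribed centraliser. Together, these give our main result. It holds for every prolongation from the maximal one to Woronowicz's.

\begin{theorem}\label{thmA}
Let $H$ be a Hopf $\ast$-algebra with a bicovariant calculus given by $I$.
\begin{enumerate}
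\item If $I\subseteq K$, then for every bundle, $\fr M^2$ is empty or an affine subspace.
\item If $I\not\subseteq K$, then there is a non-zero commutative $\bR$-algebra $R$ with the following property. For every affine scheme $X$ of finite type over $\bR$ with $X(\bR)\neq\emptyset$, there are a bundle and a real vector space $V$, such that
\[
 \fr M^2\cong X(R)\times V
\]
and the gauge group acts trivially. One can take:
\begin{enumerate}
\item $R=\bR$, with $V$ consisting of classes of inner gauge potentials, if $H$ is infinite-dimensional and $\Ext^1_H(\bC,H)=0$;
\item $R=\bR$ or $R=\bC$, if $H$ is finitely generated and $\dim H^+/I<\infty$.
\end{enumerate}
\end{enumerate}
In particular, $\fr M^2$ is empty or affine for all bundles if and only if $I\subseteq K$.
\end{theorem}

The isomorphism in (2) is induced by an affine isomorphism of ambient spaces, once $X$ is embedded as an intersection of quadrics. Thus, (2) is a universality theorem in the spirit of Mn\"ev~\cite{Mn} and Vakil~\cite{Va}. Example~\ref{complexex} shows that $R=\bR$ is not always possible. The same constructions constrain the first-order theory.

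\begin{theorem}\label{thmB}
If $I\subseteq J$, then for every bundle the gauge group acts on $\fr M^1$ by translations. If $I\not\subseteq K$, then there is a bundle for which it does not.
\end{theorem}

Finally, in Section~\ref{sec4}, we turn to the standard structure groups. For compact Lie groups, we compute $K$ and remove the linear factor.

\begin{theorem}\label{thmC}
Let $H=\cO(G)$ for a compact Lie group $G$. Then $K$ is the ideal of the variety $\cU$ of unipotent elements of $G_{\bC}$, and $K=J$ if $G$ is connected. If $I\not\subseteq K$, then Theorem~\ref{thmA}(2) holds with $R=\bR$ and $V=0$. Hence, for any finite-dimensional bicovariant calculus:
\begin{enumerate}
\item if the identity component of $G$ is Abelian, every non-empty $\fr M^2$ is affine;
\item otherwise, every non-empty real affine algebraic set occurs as $\fr M^2$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thmD}
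Let $H=\cO_q(G)$, where $0<q<1$ and $G\neq1$ is compact, connected, simply connected and semisimple. Then $K$ has infinite codimension, and Theorem~\ref{thmA}(2a) applies to every finite-dimensional bicovariant calculus.
\end{theorem}

We do not know whether the factor $V$ can be removed in Theorem~\ref{thmD}, and we do not compute $K$ exactly there. As in~\cite{C1}, all bundles are algebraic; we impose no $C^\ast$-algebraic conditions.

\subsection*{Notation and conventions}
We follow~\cite{C1}. Coactions are on the left and are written $\delta(v)=\ca v{-1}\otimes\ca v0$. Graded $\ast$-algebras satisfy $(\alpha\beta)^\ast=(-1)^{|\alpha||\beta|}\beta^\ast\alpha^\ast$ and are truncated above degree $2$. A $\ast$-derivation satisfies $\partial(\alpha^\ast)=-\partial(\alpha)^\ast$. We abbreviate first- and second-order differential calculus to \textsc{fodc} and \textsc{sodc}.

Set $h^\dagger\coloneqq S(h)^\ast$. A \emph{crossed $\ast$-module} is a left $H$-module and comodule with a conjugate-linear involution, such that
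\[
 \delta(h\act v)=\cm h1\ca v{-1}S(\cm h3)\otimes\cm h2\act\ca v0,\quad
 (h\act v)^\ast=h^\dagger\act v^\ast,\quad \delta(v^\ast)=\ca v{-1}^\ast\otimes\ca v0^\ast .
\]
A \emph{morphism} is an $H$-linear covariant map. It is \emph{real} if it commutes with $\ast$, and $\Hom_\ast$ denotes the real vector space of real morphisms. The braiding is $\sigma(v\otimes w)=\ca v{-1}\act w\otimes\ca v0$. The tensor square of a crossed $\ast$-module is one for $(v\otimes w)^\ast=-w^\ast\otimes v^\ast$. Since $\ast\sigma\ast=\sigma^{-1}$, the range of $1+\sigma$ is a crossed $\ast$-submodule.

We view $H$ and $H^+$ as crossed $\ast$-modules under left multiplication, the involution $\dagger$, and the coaction $\ca h{-1}\otimes\ca h0=\cm h1S(\cm h3)\otimes\cm h2$. A morphism $a$ on $H^+$ is extended to $H$ by $a(1)=0$. Its $H$-linearity then reads
\begin{equation}\label{cocycle}
 a(hk)=h\act a(k)+a(h)\epsilon(k).
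\end{equation}
Bicovariant \textsc{fodc} $\Omega^1_H$ correspond to crossed $\ast$-submodules $I\subseteq H^+$~\cite{Wo}. We write $\Lambda^1=H^+/I$, with quotient map $\varpi$.

Given a graded $\ast$-algebra $\cZ$ in crossed $\ast$-modules and a graded comodule $\ast$-algebra $Q$, we write $\cZ\hotimes Q$ for their smash product. This is the graded comodule $\ast$-algebra on $\cZ\otimes Q$ that contains $\cZ$ and $Q$ and satisfies
\begin{equation}\label{smash}
 qz=(-1)^{|q||z|}(\ca q{-1}\act z)\ca q0 .
\end{equation}

\section{Deconstruction of the moduli spaces}\label{sec2}

In this section, we rewrite the moduli spaces as spaces of morphisms of crossed modules and isolate their one non-linear term. This proves the first halves of Theorems~\ref{thmA} and~\ref{thmB}.

\subsection{Gauge potentials and total calculi}

We first recall what we need from~\cite{C1}. A \emph{bundle} consists of a principal comodule $\ast$-algebra $P$ with coinvariants $B$, and a graded comodule $\ast$-algebra $\Omega$ of horizontal forms with $\Omega^0=P$. The coinvariants $\Omega_B$ of $\Omega$ are required to carry an \textsc{sodc} $(\Omega_B,\du_B)$ on $B$, with $\Omega^k=P\Omega^k_B$.

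A \emph{gauge transformation} is a covariant $\ast$-automorphism $f$ of $P$ that fixes $B$ and induces a bijection $f_\ast(p\beta p')=f(p)\beta f(p')$ of $\Omega^1$, where $\beta\in\Omega^1_B$. A \emph{gauge potential} is a covariant $\ast$-derivation $\nabla:P\to\Omega^1$ extending $\du_B$. Gauge potentials form an affine space $\At$, on which $f$ acts by $f_\ast\nabla f^{-1}$. Its space of translations $\at$ consists of the covariant $\ast$-derivations that vanish on $B$.

An element of $\At$ or $\at$ is \emph{prolongable} if it extends to a degree $1$ $\ast$-derivation of $\Omega$ that restricts on $\Omega_B$ to $\du_B$ or $0$, respectively. These elements form $\At^\pr$ and $\at^\pr$. An element of $\at^\pr$ is \emph{inner} if it is $[\alpha,\cdot]$ for a self-adjoint $\alpha\in\Omega^1_B$ that is graded-central in $\Omega_B$. To second order, one uses the gauge transformations that extend to $\Omega$.

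Let $\du_{\mathrm{ver}}(p)=\varpi(\ca p{-1})\otimes\ca p0\in\Lambda^1\otimes P$. A $\ast$-derivation $P\to\Omega^k$ is \emph{adapted} if it is $\du_{\mathrm{ver}}$ followed by a covariant morphism of $P$-$\ast$-bimodules. Let $\at[\Omega^1_H]$ be the space of adapted elements of $\at$. Let $\At^\pr[\Omega^1_H]$ be the set of $\nabla\in\At^\pr$ whose field strength $-\iu\nabla^2|_P$ is adapted. By~\cite[Theorem 1.1]{C1},
\[
 \fr M^1=\At/\at[\Omega^1_H].
\]

Now fix a bicovariant prolongation of $\Omega^1_H$, with algebra of invariant forms $\Lambda$ and $\Lambda^2=(\Lambda^1\otimes\Lambda^1)/\mathcal R$. We assume that $\mathcal R\subseteq\ker(1-\sigma)$. This holds for the maximal prolongation, for Woronowicz's (where there is equality), and for all those in between. Nothing is lost by this assumption: the contraction map $\mathrm{ver}^{2,1}$ of an admissible \textsc{sodc}~\cite[\S3.1]{C1} sends $\mu\wedge\nu$ to $(1-\sigma)(\mu\otimes\nu)$, and it has to be well defined.

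We use the reconstruction theorem of~\cite[\S3.3]{C1} in the following form. For each $\nabla\in\At^\pr[\Omega^1_H]$, the algebra $\Lambda\hotimes\Omega$ is an admissible \textsc{sodc} for a unique differential with
\[
 \du_\nabla(p)=\du_{\mathrm{ver}}(p)+\nabla(p).
\]
Every admissible \textsc{sodc} is isomorphic, over $\id_P$, to one of these, and the construction is gauge-equivariant. The moduli space $\fr M^2$ is the set of isomorphism classes of admissible \textsc{sodc}.

\subsection{Centralisers}

Let $\cC^k$ be the centraliser of $B$ in $\Omega^k$. Let $Z^1\subseteq\cC^1$ consist of the elements that also anticommute with $\Omega^1_B$. The action below is that of Miyashita--Ulbrich.

\begin{lemma}[cf.\ Doi--Takeuchi~\cite{DT}]\label{central}
There is a unique action of $H$ on $\cC^k$ with $pz=(\ca p{-1}\act z)\ca p0$ for all $p\in P$, and it makes $\cC^k$ a crossed $\ast$-module. Moreover, $Z^1$ is a crossed $\ast$-submodule, and
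\begin{equation}\label{anti}
 \forall\alpha\in\Omega^1,\ \forall z\in Z^1,\quad \alpha z=-(\ca\alpha{-1}\act z)\ca\alpha0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\tau(h)=\tm h1\otimes\tm h2\in P\otimes_BP$ be the preimage of $h\otimes1$ under the canonical bijection $p\otimes p'\mapsto\ca p{-1}\otimes\ca p0p'$. Then $\tau(h)$ commutes with $B$, and $p\otimes1=\tau(\ca p{-1})\ca p0$. We also obtain a \emph{cancellation rule}: if $\phi$ is a linear map from $H$ to a right $P$-module with $\phi(\ca p{-1})\ca p0=0$ for all $p$, then $\phi=0$. Indeed, substitute $p=\tm h1$ and multiply by $\tm h2$.

Hence $h\act z\coloneqq\tm h1z\tm h2$ lies in $\cC^k$ and is the unique solution of the stated identity. Computing $pp'z$ in two ways and cancelling shows that it is an action. Applying $\delta$ to the identity and cancelling gives
\[
 \cm h1\ca z{-1}\otimes\cm h2\act\ca z0=\ca{(\cm h1\act z)}{-1}\cm h2\otimes\ca{(\cm h1\act z)}0,
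\]
which is the crossed module condition. Taking adjoints in $zp=\ca p0(S^{-1}(\ca p{-1})\act z)$ and cancelling gives $(h\act z)^\ast=h^\dagger\act z^\ast$.

The space $Z^1$ is clearly a $\ast$-closed subcomodule. Equation~\eqref{anti} holds for $\alpha=p\beta$ with $\beta\in\Omega^1_B$, and hence for all $\alpha$. Applying it to $\alpha=\beta\tm h1$ gives $\beta(h\act z)=-(h\act z)\beta$, so that $Z^1$ is a submodule.
\end{proof}

The next statement is due to \DJ{}ur\dj{}evi\'c for compact matrix quantum groups, in a different language; compare also~\cite[\S4]{C1} for crossed products.

\begin{proposition}[cf.\ \DJ{}ur\dj{}evi\'c~{\cite[\S2]{Dj1}}]\label{dictionary}
The formula $\bA(p)=a(\ca p{-1})\ca p0$ is a bijection between covariant derivations $\bA:P\to\Omega^k$ that vanish on $B$ and morphisms $a:H^+\to\cC^k$. Moreover:
\begin{enumerate}
\item $\bA$ is a $\ast$-derivation if and only if $a$ is real, and it is then adapted if and only if $a(I)=0$;
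\item $\at=\Hom_\ast(H^+,\cC^1)$ and $\at^\pr=\Hom_\ast(H^+,Z^1)$;
\item a gauge transformation $f$ acts on $\at$ by $a\mapsto f_\ast\circ a$;
\item if $r_\nabla:H^+\to\cC^2$ corresponds to $\nabla^2|_P$, then for $\nabla\in\At^\pr$ and $a\in\at^\pr$,
\begin{equation}\label{curv}
 r_{\nabla+a}(h)=r_\nabla(h)+\nabla(a(h))+a(\cm h1)a(\cm h2).
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\bA$ is $B$-bilinear, $a(h)\coloneqq\bA(\tm h1)\tm h2$ is well defined, lies in $\cC^k$, and satisfies the formula. By cancellation, the Leibniz rule is equivalent to~\eqref{cocycle}, and covariance of $\bA$ is equivalent to covariance of $a$.

(1) Let $a^\sharp(h)\coloneqq a(h^\dagger)^\ast$, which is again a morphism. By~\eqref{cocycle},
\[
 \bA(p^\ast)^\ast=\ca p0\,a^\sharp(S^{-1}\ca p{-1})=\bigl(\ca p{-1}\act a^\sharp(S^{-1}\ca p{-2})\bigr)\ca p0=-a^\sharp(\ca p{-1})\ca p0 .
\]
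This proves the first claim. If $\bA$ is adapted, cancellation shows that $a$ factors through $\varpi$. Conversely, if $a=n\circ\varpi$, then $\mu\otimes p\mapsto n(\mu)p$ is the required morphism, by Lemma~\ref{central}.

(2) If $a$ takes values in $Z^1$, then $\bA(\alpha)\coloneqq a(\ca\alpha{-1})\ca\alpha0$ is a prolongation, by~\eqref{cocycle} and~\eqref{anti}. Conversely, a prolongation is given by this formula, because $\bA(p\beta)=\bA(p)\beta$ for $\beta\in\Omega^1_B$. Then $\bA(\beta p)=-\beta\bA(p)$ and cancellation show that $a(h)$ anticommutes with $\beta$.

(3) We have $f_\ast\bA(f^{-1}p)=f_\ast\bigl(a(\ca p{-1})f^{-1}(\ca p0)\bigr)=f_\ast(a(\ca p{-1}))\ca p0$.

(4) By covariance, we have
\[
 (\nabla\bA+\bA\nabla)(p)=\nabla(a(\ca p{-1}))\ca p0,\qquad \bA^2(p)=a(\ca p{-2})a(\ca p{-1})\ca p0 .\qedhere
\]
\end{proof}

In particular, $\nabla\in\At^\pr[\Omega^1_H]$ if and only if $r_\nabla(I)=0$.

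\subsection{The linearity ideal}

We now study the quadratic term of~\eqref{curv}. For $h\in H^+$, define two elements of $H^+\otimes H^+$ by
\[
 \rD(h)\coloneqq\Delta(h)-h\otimes1-1\otimes h,\qquad D(h)\coloneqq\ca h{-1}\otimes\ca h0-1\otimes h .
\]
Since $\sigma\Delta(h)=\Delta(h)$, $\sigma(1\otimes h)=h\otimes1$ and $\sigma(h\otimes1)=\ca h{-1}\otimes\ca h0$, we have
\begin{equation}\label{Did}
 (1-\sigma)\rD(h)=D(h)=(\sigma^2-1)(1\otimes h).
\end{equation}

\begin{definition}
Let $W\coloneqq(H^+\otimes H^+)/\ran(1+\sigma)$, and define $\gamma:H^+\to W$ by
\[
 \gamma(h)\coloneqq[\rD(h)]=\tfrac12[D(h)].
\]
The \emph{linearity ideal} of $H$ is $K=\ker\gamma$.
\end{definition}

The definition does not use the $\ast$-structure. A homomorphism of Hopf algebras intertwines $\rD$ and $\sigma$, so it maps linearity ideal into linearity ideal.

\begin{lemma}\label{gammalem}
The map $\gamma$ is a morphism with $\gamma(h^\dagger)=-\gamma(h)^\ast$. Hence $K$ is a crossed $\ast$-submodule, and $J\subseteq K$.
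\end{lemma}

\begin{proof}
The map $\Delta:H\to H\otimes H$ is a morphism and $1$ is coinvariant, so $\rD$ is covariant. Write $\bar k=k-\epsilon(k)$. For $k\in H$ and $h\in H^+$,
\[
 \rD(kh)-k\act\rD(h)=\cm k1h\otimes\overline{\cm k2}+\overline{\cm k1}\otimes\cm k2h=(1+\sigma)\bigl(\overline{\cm k1}\otimes\cm k2h\bigr),
\]
so $\gamma$ is $H$-linear. Since $\Delta(h^\dagger)=\cm h2^\dagger\otimes\cm h1^\dagger$, we have $\rD(h^\dagger)=-\rD(h)^\ast$. Finally, $D$ vanishes on coinvariant elements.
\end{proof}

We shall compute $K$ by means of the following criterion.

\begin{lemma}\label{fixed}
Let $N\subseteq H^+$ be a crossed submodule, $\pi:H\to H/N$ the quotient map, and $M=H^+/N$. For $h\in H^+$, the following are equivalent:
\begin{enumerate}
\item $(\pi\otimes\pi)\rD(h)\in(1+\sigma)(M\otimes M)$;
\item some $\Phi\in(H/N)\otimes M$ satisfies $\sigma^2\Phi=\Phi$ and $(\epsilon\otimes\id)\Phi=\pi(h)$.
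\end{enumerate}
\end{lemma}

\begin{proof}
The elements with $(\epsilon\otimes\id)\Phi=\pi(h)$ are $\Phi=1\otimes\pi(h)+\Psi$ with $\Psi\in M\otimes M$. By~\eqref{Did}, such a $\Phi$ is fixed by $\sigma^2$ if and only if
\[
 (\pi\otimes\pi)D(h)=(1-\sigma^2)\Psi .
\]
If $(\pi\otimes\pi)\rD(h)=(1+\sigma)\Psi$, this equation follows on applying $1-\sigma$. Conversely, it implies (1), because $D(h)\equiv2\rD(h)$ modulo $\ran(1+\sigma)$.
\end{proof}

\subsection{The moduli spaces}

Let $a\in\at^\pr$. By~\eqref{anti}, the map $h\otimes k\mapsto a(h)a(k)$ vanishes on $\ran(1+\sigma)$. It therefore descends to a map $a\wedge a:W\to\Omega^2$, and
\begin{equation}\label{quad}
 \forall h\in H^+,\quad a(\cm h1)a(\cm h2)=(a\wedge a)\gamma(h).
\end{equation}
The following extends~\cite[Theorem 1.2]{C1} from Woronowicz's prolongation to all of ours. The isomorphisms in the proof are those used there and in~\cite[\S3]{Dj1}.

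\begin{proposition}\label{moduli}
Let $\fr t\coloneqq\{a\in\at^\pr\mid a(I)=0\}$. Then $\At^\pr[\Omega^1_H]$ is invariant under translation by $\fr t$, and gauge-equivariantly
\[
 \fr M^2=\At^\pr[\Omega^1_H]/\fr t\subseteq\At^\pr/\fr t .
\]
\end{proposition}

\begin{proof}
Since $D(I)\subseteq H^+\otimes I$, invariance follows from~\eqref{curv} and~\eqref{quad}. Now suppose that $\nabla$ and $\nabla+a$ lie in $\At^\pr[\Omega^1_H]$.

Let $F$ be an isomorphism over $\id_P$ from $\du_\nabla$ to $\du_{\nabla+a}$. It fixes $\Omega^1=P\,\du_B(B)$, so $F(\du_{\mathrm{ver}}p)=\du_{\mathrm{ver}}p+a(\ca p{-1})\ca p0$. By cancellation, $F(\varpi(h))=\varpi(h)+a(h)$. Hence $a(I)=0$.

Conversely, let $a=n\circ\varpi$. Define $F$ to be the identity on $\Omega$ and $F(\mu)=\mu+n(\mu)$ on $\Lambda^1$. This respects~\eqref{smash}, by Lemma~\ref{central}. It sends a relation $\rho=\sum\mu\otimes\nu\in\mathcal R$ to
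\[
 (\id\otimes n)(1-\sigma)\rho+\textstyle\sum n(\mu)n(\nu).
\]
The first term vanishes since $\sigma\rho=\rho$. The second equals its own negative, by~\eqref{anti} and $\sigma\rho=\rho$. Thus $F$ is a covariant $\ast$-endomorphism of $\Lambda\hotimes\Omega$, with inverse given by $-n$. It intertwines $\du_\nabla$ and $\du_{\nabla+a}$ on $P$, and hence everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}(1)]
If $I\subseteq K$, then by~\eqref{curv} and~\eqref{quad} the map $\nabla\mapsto r_\nabla|_I$ is affine on $\At^\pr$. Its zero set is $\At^\pr[\Omega^1_H]$.
\end{proof}

\begin{proof}[Proof of the first half of Theorem~\ref{thmB}]
Let $f$ be a gauge transformation and $a\in\at$. If $c\in H^+$ is coinvariant, then $a(c)\in\Omega^1_B$ is fixed by $f_\ast$. Hence the morphism $f_\ast\circ a-a$ vanishes on $J$. If $I\subseteq J$, it is adapted, so the linear part of the action of $f$ on $\fr M^1$ is trivial.
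\end{proof}

\begin{example}
If $H$ is cocommutative, every element is coinvariant. Thus $J=K=H^+$, and every calculus falls in the linear case.
\end{example}

\section{Reconstruction of bundles from centralisers}\label{sec3}

We now show that the centralisers of Section~\ref{sec2} can be prescribed. We then choose them so that~\eqref{curv} becomes a given system of polynomial equations.

\subsection{Bundles with prescribed centraliser}

\begin{definition}
A \emph{centraliser datum} is a graded $\ast$-algebra $\cZ=\cZ^0\oplus\cZ^1\oplus\cZ^2$ in crossed $\ast$-modules, together with a degree $1$ $\ast$-derivation $\du$ that is a morphism. We require that $\du\cZ^0=0$, that $\cZ^2=\cZ^1\cZ^1+\du\cZ^1$, and that
\[
 \forall z,z'\in\cZ,\quad zz'=(-1)^{|z||z'|}(\ca z{-1}\act z')\ca z0 .
\]
\end{definition}

\begin{proposition}\label{realise}
For every centraliser datum, there are a bundle $\Omega\supseteq\cZ$ and $\nabla_0\in\At^\pr$, such that $\nabla_0^2=0$, $\nabla_0|_\cZ=\du$, and
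\[
 \cC^0=\cZ^0,\qquad\cC^1=Z^1=\cZ^1
\]
as crossed $\ast$-modules. Equation~\eqref{smash} holds for all $q\in\Omega$ and $z\in\cZ$. If $\cZ^0=\bC$, then the gauge group acts trivially on $\At$.
\end{proposition}

\begin{proof}
\emph{Step 1: the algebra.} Choose a non-empty family $(z_j)$ spanning $\cZ^1$. Let $Y$ be the graded $\ast$-vector space with basis consisting of symbols $x_j,y_j,t_j$ of degree $0$, symbols $\xi_j,\eta_j$ of degree $1$, and their adjoints. Let
\[
 Q=\bigoplus_{n\geq0}H\otimes(Y\otimes H)^{\otimes n}
\]
be the free product of $H$ with the tensor algebra of $Y$, truncated above degree $2$. Give it the coaction that is $\Delta$ on $H$ and trivial on $Y$. Set $\widetilde\Omega\coloneqq\cZ\hotimes Q$ and $P\coloneqq\widetilde\Omega^0$. Since $P$ contains $H$ as a comodule $\ast$-subalgebra, it is a crossed product, and hence principal. Equation~\eqref{smash} holds for $q\in Q$ and for $q\in\cZ$, and hence for all $q\in\widetilde\Omega$.

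\emph{Step 2: the derivation.} The map $\mathsf E(\alpha)\coloneqq S(\ca\alpha{-1})\ca\alpha0$ projects onto the coinvariants, and $\alpha=\ca\alpha{-1}\mathsf E(\ca\alpha0)$. Let $\omega_j\coloneqq\mathsf E(z_j)\in\cZ^1\otimes H$. By freeness, there is a unique degree $1$ $\ast$-derivation $\nabla_0:Q\to\widetilde\Omega$ that vanishes on $H$ and on the $\xi_j,\eta_j$, and satisfies
\[
 \nabla_0x_j=\xi_j,\qquad\nabla_0y_j=\eta_j,\qquad\nabla_0t_j=\omega_j-x_j\eta_j .
\]
It is covariant because these values are coinvariant. Extend it by $\du$ on $\cZ$. The extension respects~\eqref{smash}, because by Step 1,
\begin{multline*}
 (\nabla_0q)z+(-1)^{|q|}q\,\du z\\
 =(-1)^{|q||z|}\bigl(\du(\ca q{-1}\act z)\,\ca q0+(-1)^{|z|}(\ca q{-1}\act z)\nabla_0\ca q0\bigr).
\end{multline*}
Thus $\nabla_0$ is a covariant $\ast$-derivation of $\widetilde\Omega$.

\emph{Step 3: flatness.} Let $\rho_j\coloneqq\nabla_0^2t_j=\mathsf E(\du z_j)-\xi_j\eta_j$, and let $\mathcal N\subseteq\widetilde\Omega^2$ be the $P$-bimodule generated by the $\rho_j$ and $\rho_j^\ast$. It is a covariant $\ast$-ideal. Set $\Omega\coloneqq\widetilde\Omega/\mathcal N$. The derivation $\nabla_0^2:P\to\Omega^2$ vanishes on all generators, so it is zero.

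We check that $\cZ^2$ embeds in $\Omega^2$. The $\rho_j$ are coinvariant, so they commute with $\cZ^0$. Hence $\mathcal N$ is spanned by the elements $zq\rho_jq'$ and $zq\rho_j^\ast q'$, with $z\in\cZ^0$ and $q,q'\in Q^0$. Their components in the summand $\cZ^0\otimes Q^2$ of $\widetilde\Omega^2$ are
\[
 -z\otimes q\xi_j\eta_jq',\qquad z\otimes q\eta_j^\ast\xi_j^\ast q' .
\]
The words $\xi_j\eta_j$ and $\eta_j^\ast\xi_j^\ast$ freely generate a $Q^0$-sub-bimodule of $Q^2$. So $\mathcal N$ projects injectively to $\cZ^0\otimes Q^2$, and $\mathcal N\cap\cZ^2=0$.

\emph{Step 4: the calculus on the base.} Let $\Omega_B$ be the coinvariants of $\Omega$, let $B=\Omega_B^0$, and let $\Omega'\subseteq\Omega_B$ be the subalgebra generated by $B$ and $\nabla_0B$. The action $\alpha\triangleleft h\coloneqq S(\cm h1)\alpha\cm h2$ makes $\Omega_B$ a module algebra and commutes with $\nabla_0$, so it preserves $\Omega'$. Since $\alpha h=\cm h1(\alpha\triangleleft\cm h2)$, the space $H\Omega'$ is a $\ast$-subalgebra.

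This subalgebra contains $P=HB$ and $Y$. It contains $\cZ^1$, because $\omega_j=\nabla_0t_j+x_j\eta_j$. It contains $\du\cZ^1$, because $\mathsf E(\du z_j)=\xi_j\eta_j$ in $\Omega$. Therefore $H\Omega'=\Omega$, and applying $\mathsf E$ gives $\Omega'=\Omega_B$. Thus $(\Omega_B,\nabla_0)$ is an \textsc{sodc} and $\Omega$ is a bundle.

\emph{Step 5: the centralisers.} By~\eqref{smash}, $\cZ$ graded-commutes with $\Omega_B$. Conversely, let $\sum w_i\otimes q_i\in\Omega^0\oplus\Omega^1$ commute with $B$, where the $w_i\in\cZ$ are linearly independent. Then each $q_i$ commutes with $x_j$ and $y_j$, for any fixed $j$.

If an element of $H\otimes(Y\otimes H)^{\otimes n}$ with $n\geq1$ commutes with $x_j$, then it begins with $1\otimes x_j$. It cannot also begin with $1\otimes y_j$ unless it is zero. An element of $H$ that commutes with $x_j$ is a scalar. Hence the $q_i$ are scalars, which gives $\cC^0=\cZ^0$ and $\cC^1=Z^1=\cZ^1$. The actions agree by the uniqueness in Lemma~\ref{central}.

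Finally, let $\cZ^0=\bC$ and let $f$ be a gauge transformation. Then $\chi(h)\coloneqq f(\tm h1)\tm h2$ lies in $\cC^0=\bC$. So $f$ and $f_\ast$ are both given by $(\chi\otimes\id)\delta$, which commutes with every covariant map.
\end{proof}

\begin{proof}[Proof of the second half of Theorem~\ref{thmB}]
Let $\cZ^0=\bC\oplus H^+$, $\cZ^1=H^+\oplus W$, $\cZ^2=0$ and $\du=0$. Write $b(h)$ for the copy of $h\in H^+$ in $\cZ^0$, and $a(h)$ for its copy in $\cZ^1$. Define
\[
 b(h)a(k)=[h\otimes k],\qquad a(k)b(h)=-[k\otimes h],
\]
and let all other products of elements of $b(H^+)\oplus\cZ^1$ vanish. Since $\sigma=-1$ on $W$, this is a centraliser datum.

On the resulting bundle, $\bB(\alpha)\coloneqq b(\ca\alpha{-1})\ca\alpha0$ is a covariant degree $0$ $\ast$-derivation that vanishes on $\Omega_B$. It satisfies $\bB^2=0$ and $\bB(\alpha)\bB(\beta)=0$. Hence $f=\id+\iu\bB$ is a gauge transformation. For $h\in H^+$,
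\[
 f_\ast a(h)-a(h)=\iu\, b(\ca h{-1})a(\ca h0)=\iu[D(h)]=2\iu\gamma(h).
\]
If $I\not\subseteq K$, this does not vanish on $I$. So $f$ does not act on $\fr M^1$ by a translation.
\end{proof}

\subsection{Universality}

Let $X$ be an affine scheme of finite type over $\bR$ with a real point. Move this point to the origin and adjoin monomials as new coordinates. We may then assume that $X$ is defined in affine $n$-space by real polynomials
\[
 f_k(x)=\sum_i\ell_{ki}x_i+\sum_{i,j}q_{kij}x_ix_j,\qquad q_{kij}=q_{kji},\qquad1\leq k\leq m .
\]

Let $\pi:H^+\to M$ be a surjective real morphism, and let $W'$ be a quotient crossed $\ast$-module of $(M\otimes M)/\ran(1+\sigma)$. Since $D(\ker\pi)\subseteq H^+\otimes\ker\pi$, there is a well-defined morphism $\gamma':M\to W'$ with $\gamma'(\pi h)=[(\pi\otimes\pi)\rD(h)]$.

\begin{proposition}\label{equations}
There is a bundle with trivial gauge action and $\At^\pr=\nabla_0+\Hom_\ast(H^+,M)^n$, such that $\nabla_0+(a_1,\dots,a_n)\in\At^\pr[\Omega^1_H]$ if and only if
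\begin{equation}\label{system}
 \forall k,\ \forall h\in I,\quad\sum_i\ell_{ki}\,\gamma'(a_ih)+\sum_{i,j}q_{kij}\,[(a_i\otimes a_j)\rD(h)]=0 .
\end{equation}
\end{proposition}

\begin{proof}
Let $\cZ^0=\bC$ and $\cZ^1=M\otimes\bC^n$. Define a product and a differential with values in $W'\otimes\bC^m$ by
\[
 (v\otimes e_i)(w\otimes e_j)=\sum_kq_{kij}[v\otimes w]\otimes e_k,\qquad\du(v\otimes e_i)=\sum_k\ell_{ki}\gamma'(v)\otimes e_k,
\]
and let $\cZ^2$ be the span of their values. The commutation relation holds because $q_{kij}$ is symmetric and $\sigma=-1$ on $W'$. By Lemma~\ref{gammalem}, $\du$ is a morphism and a $\ast$-derivation. So this is a centraliser datum.

Apply Proposition~\ref{realise}. By~\eqref{curv}, the left side of~\eqref{system} is the $k$th component of $r_{\nabla_0+a}(h)$, where $a=\sum_ia_i\otimes e_i$.
\end{proof}

The unknowns in~\eqref{system} are morphisms rather than numbers. For $M=H^+$, the next lemma shows that they nevertheless enter as elements of a commutative algebra. Let $E\coloneqq\Hom_\ast(H^+,H^+)$, which is an $\bR$-algebra under composition.

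\begin{lemma}\label{commute}
For $a,a'\in E$ and $h\in H^+$,
\[
 [(a\otimes a'+a'\otimes a)\rD(h)]=2\gamma(aa'h).
\]
Hence $a\cdot\gamma(h)\coloneqq\gamma(ah)$ defines an action of $E$ on $\gamma(H^+)$ by commuting real morphisms.
\end{lemma}

\begin{proof}
Denote the left side by $s(a,a')(h)$. In $W$, we have
\[
 [(a'\otimes a)\Psi]=-[\sigma(a'\otimes a)\Psi]=-[(a\otimes a')\sigma\Psi].
\]
So by~\eqref{Did}, $s(a,a')(h)=[(a\otimes a')D(h)]$. Covariance of $a'$ gives $(\id\otimes a')D=Da'$, so that $s(a,a')=s(a,1)\circ a'$. By symmetry of $s$,
\[
 s(a,1)=s(1,a)=s(1,1)\circ a=2\gamma\circ a .
\]
This proves the formula, and symmetry of $s$ gives $\gamma aa'=\gamma a'a$. Finally, $a\otimes\id+\id\otimes a$ commutes with $\sigma$ and so descends to $W$. The formula with $a'=1$ then shows that $a(K)\subseteq K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}(2)]
Let $L\coloneqq\sum_{a\in E}\gamma(aI)$. This is an $E$-stable crossed $\ast$-submodule of $W$, and it is non-zero because $I\not\subseteq K$. Let $L'\subsetneq L$ be an $E$-stable crossed $\ast$-submodule, for instance $L'=0$. Let $\fr a\subseteq E$ be the annihilator of $L/L'$, and set
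\[
 R\coloneqq E/\fr a .
\]
By Lemma~\ref{commute}, $R$ is a non-zero commutative $\bR$-algebra, and $a\in\fr a$ if and only if $\gamma(aI)\subseteq L'$.

Apply Proposition~\ref{equations} with $M=H^+$ and $W'=W/L'$. By Lemma~\ref{commute}, equation~\eqref{system} says that $f_k(a_1,\dots,a_n)\in\fr a$ for all $k$. So $\At^\pr[\Omega^1_H]$ is the preimage in $E^n$ of $X(R)\subseteq R^n$. Moreover, $\fr t=\fr a_0^n$, where $\fr a_0\coloneqq\{a\in E\mid a(I)=0\}\subseteq\fr a$. Choosing a linear splitting of $E/\fr a_0\to R$, we obtain from Proposition~\ref{moduli} that
\[
 \fr M^2\cong X(R)\times V,\qquad V=(\fr a/\fr a_0)^n .
\]
For $X=\{x^2=x\}$, the set $X(R)$ contains $0$ and $1$ but not $2$. So $\fr M^2$ is not affine in this case, which proves the last sentence of the theorem.

(a) Let $a\in E$. Since $\Ext^1_H(\bC,H)=0$, there is $c\in H$ with $a(h)=hc$. An infinite-dimensional Hopf algebra has no non-zero finite-dimensional left ideal~\cite{Sw}, so $H^+$ annihilates no non-zero element of a free module. In particular, $c$ is unique, and $c^\dagger=c$.

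Covariance of $a$ says that $H^+$ annihilates $\ca c{-1}\otimes\ca c0-1\otimes c$ in the module $H\otimes H$ with action $h\cdot(x\otimes y)=\cm h1xS(\cm h3)\otimes\cm h2y$. This module is free, since $h\otimes x\mapsto h\cdot(x\otimes1)$ has the inverse
\[
 x\otimes y\mapsto\cm y2\otimes S^{-1}(\cm y1)\,x\,S^2(\cm y3).
\]
Hence $c$ is coinvariant. Thus $E=\bR\oplus E_0$, where $E_0$ consists of the right multiplications by coinvariant $c=c^\dagger\in H^+$. These map $H^+$ into $J\subseteq K$, so $\fr a=E_0$ and $R=\bR$.

The graded-central elements of $\Omega^1_B$ are the coinvariant elements $\alpha$ of $Z^1$, and $[\alpha,\cdot]$ corresponds to $h\mapsto-h\act\alpha$. So $E_0^n$ is exactly the space of inner prolongable potentials.

(b) We use an argument of Dixmier~\cite{Di}. A left ideal of finite codimension in a finitely generated algebra is finitely generated. So $L$ is generated by finitely many elements under $H$ and $E$, and by Zorn's lemma we may take $L'$ to be maximal. The kernel and range of an element of $R$ on $L/L'$ are $E$-stable crossed $\ast$-submodules. Hence every non-zero element of $R$ acts invertibly.

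If $R$ contained a transcendental element, $L/L'$ would be a non-zero vector space over $\bR(t)$. This is impossible, since $W$ has countable dimension. So $R$ is an integral domain that is algebraic over $\bR$, that is, $\bR$ or $\bC$.
\end{proof}

\section{Compact Lie groups and their $q$-deformations}\label{sec4}

\subsection{Compact Lie groups}

Let $H=\cO(G)=\bC[G_\bC]$, and let $N$ be the ideal of the unipotent variety $\cU$. It is a crossed $\ast$-submodule. We use the following standard facts~\cite{Hu}. The variety $\cU$ is irreducible and has a dense conjugacy class. Every unipotent class has $1$ in its closure. By Jacobson--Morozov, every unipotent element is the image of a unipotent element under a homomorphism $\SL_2(\bC)\to G_\bC$.

On functions of two variables, $(\sigma\Phi)(x,y)=\Phi(xyx^{-1},x)$. Therefore
\[
 (\sigma^2\Phi)(x,y)=\Phi(zxz^{-1},zyz^{-1}),\qquad z=xy .
\]

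\begin{lemma}\label{rotate}
If $\Phi\in\bC[\cU\times\cU]$ satisfies $\sigma^2\Phi=\Phi$, then $\Phi(u,1)=\Phi(1,u)$ for all $u\in\cU$.
\end{lemma}

\begin{proof}
By Jacobson--Morozov, we may assume that $G_\bC=\SL_2(\bC)$. Let $\langle\,,\rangle$ be the symplectic form on $\bC^2$, and let $T_v\coloneqq\langle v,\cdot\rangle v$. The unipotent elements are the $1+T_v$. Set
\[
 \phi(v,w)\coloneqq\Phi(1+T_v,1+T_w),\qquad z\coloneqq(1+T_v)(1+T_w),\qquad e\coloneqq\langle v,w\rangle .
\]
By hypothesis, $\phi(z^kv,z^kw)=\phi(v,w)$ for all $k\geq0$. Since $\operatorname{tr}z=2-e^2$, for a dense set of $(v,w)$ the powers of $z$ are Zariski dense in a torus. The Lie algebra of this torus is spanned by $\zeta\coloneqq z-z^{-1}$. Hence $\phi$ is annihilated by the polynomial vector field
\[
 (\zeta v,\zeta w)=e\cdot(-2w-ev,\ 2v+ew).
\]
Dividing by $e$, we find that $\phi$ is annihilated by $(-w,v)$ along the locus $e=0$. The curve $t\mapsto(v\cos t,v\sin t)$ is an integral curve of this field within that locus. Thus $\phi(v,0)=\phi(0,v)$.
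\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Let $M=H^+/N$ and $W'=(M\otimes M)/\ran(1+\sigma)$. Suppose that $\gamma'(\pi h)=0$. By Lemma~\ref{fixed}, there is a $\sigma^2$-invariant $\Phi\in\bC[\cU\times\cU]$ with $\Phi(u,1)=0$ and $\Phi(1,u)=h(u)$. By Lemma~\ref{rotate}, $h\in N$. Thus $\gamma'$ is injective on $M$, and in particular $K\subseteq N$.

Suppose next that $G$ is connected. The ideal $J$ is generated by the class functions that vanish at $1$, and its zero set is $\cU$. The exponential map equivariantly identifies the completed local rings of $G_\bC$ at $1$ and of its Lie algebra at $0$. By complete reducibility, every invariant jet is the jet of a class function, and also of an invariant polynomial. Ideals in the completed local ring are closed. Hence $J$ generates there the same ideal as the invariant polynomials without constant term.

By Kostant~\cite{Ko}, these polynomials generate the radical ideal of the nilpotent cone. So $\operatorname{Spec}(H/J)$ is reduced at $1$. Its non-reduced locus is closed and stable under conjugation, and hence is empty. Therefore $N=J\subseteq K$.

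For general $G$, let $\mathbf 1_0$ be the indicator function of the identity component $G^0_\bC$. Then $(1-\mathbf 1_0)H\subseteq J$. If $h\in N$, the connected case and Lemma~\ref{fixed} give a $\sigma^2$-invariant function $\Phi$ on $G^0_\bC\times G^0_\bC$ with $\Phi(x,1)=0$ and $\Phi(1,y)=h(y)$. Extending $\Phi$ by zero shows that $\mathbf 1_0h\in K$. Thus $K=N$ in all cases.

Now let $I\not\subseteq K$, so that $\cU\neq\{1\}$. We claim that $\Hom_\ast(H^+,M)=\bR\pi$. If $a$ is a morphism, then $k\,a(h)=a(hk)=h\,a(k)$ on $\cU$ for all $h,k\in H^+$. So there is a unique regular function $c$ on $\cU\setminus\{1\}$ with $a(h)=ch$. By covariance, $c$ is invariant under conjugation, and so it is constant. It is real if $a$ is. This proves the claim.

In Proposition~\ref{equations}, we therefore have $a_i=x_i\pi$ with $x\in\bR^n$, and~\eqref{system} reads $f_k(x)\,\gamma'(\pi I)=0$. Since $\pi(I)\neq0$ and $\gamma'$ is injective, this says that $x\in X(\bR)$. Also $\fr t=0$. Hence $\fr M^2=X(\bR)$.

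Finally, if $G^0$ is Abelian, then $\cU=\{1\}$ and $K=H^+$. Otherwise, $\cU$ has positive dimension, so $K$ has infinite codimension and cannot contain $I$ when $\dim H^+/I<\infty$.
\end{proof}

\begin{example}\label{complexex}
Let $H$ be the free product of $H_1=\bC[\SL_2]$ and a second copy $H_2$, with a Hopf $\ast$-structure that interchanges them. Take $I=H^+$. Since $H$ maps onto $H_1$, we have $I\not\subseteq K$.

For any bundle, a covariant solution of~\eqref{cocycle} is freely determined by its restrictions to $H_1$ and $H_2$, and reality determines the second from the first. Thus $\at^\pr$ is a complex vector space. Likewise, $r_\nabla$ vanishes if and only if it vanishes on $H_1$. By~\eqref{curv}, $\fr M^2$ is cut out by complex polynomial equations.

Suppose that $\fr M^2$ were $S^1\times V\subset\bR^2\times V$. A complex polynomial that vanishes on a real line vanishes on its complexification, so $V$ would be a complex subspace. The circle would then be the zero set of complex polynomials on a complex line, which is absurd. So $R=\bR$ is impossible here.
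\end{example}

\subsection{Drinfeld--Jimbo quantum groups}

We detect the linearity ideal on a quantum Borel subgroup of rank one. Let $A_q$ be the quotient of $\cO_q(\SL_2)$ by the lower left matrix entry. It is generated by $g^{\pm1}$ and $x$, with
\[
 gx=qxg,\qquad\Delta(g)=g\otimes g,\qquad\Delta(x)=g\otimes x+x\otimes g^{-1}.
\]
It has the basis $x^ng^m$, and $S^2(x)=\lambda x$ for a non-zero scalar $\lambda$.

\begin{lemma}\label{borel}
The linearity ideal of $A_q$ is contained in $A_q(g-1)$, and so has infinite codimension.
\end{lemma}

\begin{proof}
Let $h$ lie in the linearity ideal, and take $\Phi$ as in Lemma~\ref{fixed} with $N=0$. Then $\sigma\Phi\in A_q^+\otimes A_q$ is fixed by $\sigma^2$, and $(\id\otimes\epsilon)\sigma\Phi=h$.

Consider the bijection $\kappa:A_q\otimes A_q^+\to A_q^+\otimes A_q$ given by $\kappa(k\otimes v)=k\act(v\otimes1)$. Its inverse is $v\otimes k\mapsto\cm k2\otimes S^{-1}(\cm k1)v$, and $(\id\otimes\epsilon)\kappa$ is multiplication. Since $S(\ca v{-1})\ca v0=S^2(v)$, we have
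\[
 \sigma^2(v\otimes1)=\ca v{-3}S(\ca v{-1})\ca v0\otimes\ca v{-2}=\kappa\bigl(\ca v{-1}\otimes S^2(\ca v0)\bigr).
\]
As $\sigma^2$ is $A_q$-linear, $\Xi\coloneqq\kappa^{-1}\sigma\Phi$ is fixed by $k\otimes v\mapsto k\ca v{-1}\otimes S^2(\ca v0)$. Moreover, $h$ is the image of $\Xi$ under multiplication.

Write $\Xi=\sum k_{n,m}\otimes x^ng^m$, and let $n$ be maximal with some $k_{n,m}\neq0$. The adjoint coaction sends $x^ng^m$ to $g^{2n}\otimes x^ng^m$, plus terms whose second factor has lower degree in $x$. Hence $k_{n,m}=\lambda^nk_{n,m}g^{2n}$. Since $A_q$ is a free right $\bC[g^{\pm1}]$-module, this forces $n=0$. Thus $\Xi\in A_q\otimes\bC[g^{\pm1}](g-1)$, and $h\in A_q(g-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmD}]
A simple root gives a surjection of Hopf algebras $H\to A_{q'}$, with $q'$ a power of $q$. It maps $K$ into the linearity ideal of $A_{q'}$. By Lemma~\ref{borel}, $K$ has infinite codimension. It remains to show that every left $H$-linear map $a:H^+\to H$ is a right multiplication.

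We use the following facts from~\cite[Chapter I.8]{BG}. The algebra $H$ is a Noetherian domain. The matrix coefficient $y$ of a non-trivial irreducible representation between its highest and lowest weight spaces is normal. Thus $yh=\psi(h)y$ for an automorphism $\psi$. Moreover, $y\in H^+$, and $y$ is an eigenvector for the winding automorphisms $h\mapsto t(\cm h1)\cm h2$, where $t$ ranges over the maximal torus.

The module $H/Hy$ has no one-dimensional submodule. Indeed, the winding automorphisms would carry such a submodule to others with infinitely many distinct characters, contradicting the Noetherian property.

For $h\in H^+$, we have
\[
 \psi(h)a(y)=a(\psi(h)y)=a(yh)=y\,a(h)\in Hy .
\]
So the class of $a(y)$ in $H/Hy$ is annihilated by the codimension one ideal $\psi(H^+)$, and hence is zero. Write $a(y)=yc$. Then $y\,a(h)=\psi(h)yc=yhc$, so that $a(h)=hc$.
\end{proof}

\begin{remark}
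More generally, $K$ has infinite codimension whenever $H$ maps onto $A_q$, or onto $\cO(G)$ with $G^0$ non-Abelian. Thus Theorem~\ref{thmA}(2b) applies to every finite-dimensional bicovariant calculus on the free quantum groups $O_N^+$ for $N\geq3$ and $U_N^+$ for $N\geq2$.
\end{remark}

\end{document}
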